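# Integrable hierarchies from the refined melting crystal: a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgine has written the time-deformed partition function of the refined melting crystal as a bosonic correlator, and asked which hierarchy it solves. We determine all the parameters $(q,t)$ for which this function obeys an algebraic differential equation. They form four curves: the self-dual line $t=q$, and $q=t^2$, $t=q^2$, $t=-q$. On the last three, the amplitude is a tau function of the large BKP hierarchy (in the even times when $t=-q$). Everywhere else, including all the other resonances $q^a=t^b$, its derivatives are algebraically independent. We also prove that, for every $t\neq q$, only permutations commute with the tensor powers of the intertwiner and of the framing operator. Hence the Casimir operator of the KP hierarchy has no refinement of Kac–Wakimoto type.

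## 1 Introduction

In the approach of the Kyoto school, a tau function of the KP hierarchy is a matrix element of an operator $g$ such that $g\otimes g$ commutes with the Casimir operator $\Psi=\sum_r\psi_r\otimes\bar\psi_{-r}$ [1]. Other Lie algebras, each with its own Casimir, produce other hierarchies [2]. Nakatsu and Takasaki found such an operator $g$ in the melting crystal model of topological strings, and deduced that the time-deformed partition function solves the KP hierarchy [3].

Refined topological strings depend on two parameters $(q,t)$, and the original model is the case $t=q$ [4]. In [5], Bourgine traced the Nakatsu–Takasaki argument to two objects: the Awata–Feigin–Shiraishi intertwiner $\Phi$ [6] and a framing operator $F$. Both lift to the quantum toroidal $\mathfrak{gl}(1)$ algebra, and they bring the refined amplitude to the bosonic form of a tau function. However, a perturbative analysis indicated that the KP equation fails. This left two questions. Does the amplitude solve some other hierarchy? Is $\Psi$ replaced by another operator, as in the Kac–Wakimoto construction?

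Bourgine and Garbali later showed that the $q$-Virasoro screening charges act as Casimir operators for the Drinfeld coproduct [7]. Their equations couple a family of tau functions, and do not close on a single amplitude in general. The algebraic identities of [5] have been studied at higher level in [8]. On the matrix model side, the question of a $\beta$-deformed hierarchy was discussed in [9], and bilinear identities for finite ensembles with $\beta=L^2$ were proposed in [10].

In this paper we answer both questions, for all complex parameters at which the amplitude is defined. The answer to the first (Theorem 1) depends only on the smallest positive integers $(a,b)$ such that $q^a=t^b$.

| $(a,b)$ | Curve | Equations obeyed by the amplitude |
|---|---|---|
| $(1,1)$ | $t=q$ | KP hierarchy [3] |
| $(1,2)$ | $q=t^2$ | large BKP hierarchy |
| $(2,1)$ | $t=q^2$ | large BKP hierarchy |
| $(2,2)$ | $t=-q$ | large BKP hierarchy in the even times |
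| any other, or no relation | | no algebraic differential equation |

The answer to the second question is negative for every $t\neq q$, even on the three BKP curves (Theorem 2).

Part of the positive result has close precedents. The curves $q=t^2$ and $t=q^2$ deform the Jack parameters $2$ and $1/2$, where Pfaffian processes [11] and BKP tau functions [12] are known. Orlov, Shiota and Takasaki showed that weighted sums of single specialized Schur functions solve the large BKP hierarchy of [13], with the weights providing the times [14]. On these two curves, our contribution is to recognize the refined amplitude as such a sum. Weights that alternate between consecutive particles, which we need at $t=-q$, appear in the work of Forrester and Rains [15]. To our knowledge, the curve $t=-q$, the completeness of the list, and Theorem 2 are new.

Section 2 classifies the integrable parameters, and Section 3 deals with the Casimir operator. The technical proofs are gathered in the appendix.

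## 2 Integrable structure of the refined melting crystal

### 2.1 Time-deformed amplitude

**Definition.** We assume throughout that $q,t\in\mathbb C^\times$ are *admissible*, meaning that $q^it^j\neq1$ for all integers $i,j\geq0$ not both zero. This is exactly the condition for the weights below to be finite, and it holds when $|q|,|t|<1$. The amplitude of [5] is the formal series

$$Z(Q,\boldsymbol t)=\sum_\lambda Q^{|\lambda|}m_\lambda\,e^{\sum_{k>0}t_k\beta_k(\lambda)},\qquad \beta_k(\lambda)=\sum_{\square\in\lambda}\chi_\square^k,\qquad \chi_{(i,j)}=t^{i-1}q^{1-j}.\tag{2.1}$$

Its weights follow from the specialization and norm formulas for Macdonald polynomials [16, VI.6]:

$$m_\lambda=\frac{(\iota P_\lambda(t^{-\rho}))^2}{\langle P_\lambda,P_\lambda\rangle_{q,t}}=\frac{t^{|\lambda|}q^{2n(\lambda')}}{\prod_{\square\in\lambda}(1-q^{a(\square)}t^{l(\square)+1})(1-q^{a(\square)+1}t^{l(\square)})}.\tag{2.2}$$

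Here $\iota$ reverses the sign of the power sums, $a(\square)$ and $l(\square)$ are the arm and leg lengths, and $n(\lambda)=\sum_i(i-1)\lambda_i$. We identify $(q_1,q_2)=(t^{-1},q)$ as in [7].

The eigenvalues used in [5] differ from $\beta_k$ by a constant shift and a factor. The shift only multiplies $Z$ by the exponential of a linear form. The factor contains $1-(t/q)^k$, and we absorb it in the times, as is done in the canonical form of [5]. In this way no time decouples when $t/q$ is a root of unity.

The discrete variable $s\in\mathbb Z$ of the hierarchy enters through

$$Z_s=\sum_\lambda Q^{|\lambda|}m_\lambda\,e^{\sum_k t_k\phi_k(\lambda,s)},\qquad \phi_k(\lambda,s)=\sum_{i\geq1}t^{k(i-s)}(q^{-k\lambda_i}-1)+\frac{1-t^{-ks}}{1-t^{-k}}.\tag{2.3}$$

The first term of $\phi_k$ equals $(q^{-k}-1)t^{k(1-s)}\beta_k(\lambda)$. Thus $Z_0$ is $Z$ with rescaled times.

**Resonances.** Consider the group of pairs $(i,j)\in\mathbb Z^2$ such that $q^i=t^j$. By admissibility, it is either trivial or generated by a single pair $(a,b)$ with $a,b\geq1$. The four curves of the table are the cases $a,b\leq2$.

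Both $m_\lambda$ and $\beta_k(\lambda)$ are invariant under

$$(\lambda,q,t)\to(\lambda',t^{-1},q^{-1}).\tag{2.4}$$

This symmetry exchanges $a$ and $b$, and maps the curve $t=q^2$ to $q=t^2$.

**Large BKP hierarchy.** Let $\xi(T,z)=\sum_kT_kz^k$ and $[z]=(z^k/k)_{k>0}$. A sequence $\tau_s(T)$ is a tau function of this hierarchy [13, 14] if, for all $s,s',T,T'$,

$$\begin{aligned}&\oint\frac{dz}{2i\pi}\,z^{s-s'-2}e^{\xi(T-T',z)}\,\tau_{s-1}(T-[z^{-1}])\,\tau_{s'+1}(T'+[z^{-1}])\\ &\qquad+\big((s,T)\leftrightarrow(s',T')\big)=\frac{1-(-1)^{s+s'}}{2}\,\tau_s(T)\,\tau_{s'}(T').\end{aligned}\tag{2.5}$$

The integral extracts the coefficient of $z^{-1}$.

**Theorem 1.** *Let $(q,t)$ be admissible.*

*(i) If $q=t^2$ or $q=-t$, the functions*

$$\tau_s=y^{s(s-1)/2}\,\mathfrak q^{-(s^3-s)/6}\,Z_s\tag{2.6}$$

*obey (2.5). The data $(\mathfrak q,y,T_k)$ are $(t,Q^{1/2},t_k)$ for $q=t^2$, and $(t^2,tQ,t_{2k})$ for $q=-t$. In the second case the odd times are arbitrary parameters. The curve $t=q^2$ follows from (2.4).*

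*(ii) Away from the four curves, and for every $K$, the function $Z$ and all its derivatives in $\log Q,t_1,\dots,t_K$ are algebraically independent over $\mathbb C[[Q,t_1,\dots,t_K]]$. This remains true if the $m_\lambda$ are replaced by arbitrary nonzero numbers.*

*(iii) If $t=-q$, the same independence holds for the derivatives in the odd times alone.*

*Consequently, $Z$ obeys a nontrivial algebraic differential equation if and only if $t=q$, $t=-q$, $t=q^2$ or $q=t^2$.*

### 2.2 Derivation of the tau functions

**Hook formulas.** Let $h(\square)$ be the hook length, and set

$$\sigma_\kappa(\mathfrak q)=s_{\kappa'}(1,\mathfrak q,\mathfrak q^2,\dots)=\frac{\mathfrak q^{n(\kappa')}}{\prod_{\square\in\kappa}(1-\mathfrak q^{h(\square)})}.$$

For $q=t^2$, the two factors attached to a box in (2.2) are $1-t^{2a(\square)+l(\square)+1}$ and $1-t^{2a(\square)+l(\square)+2}$. They are the hook factors of the two corresponding boxes of $2\lambda=(2\lambda_1,2\lambda_2,\dots)$. Moreover, $n((2\lambda)')=4n(\lambda')+|\lambda|$.

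For $q=-t$, the two factors are $1-t^{h(\square)}$ and $1+t^{h(\square)}$, in some order. In both cases the weight is therefore a single Schur function:

$$m_\lambda=\sigma_{2\lambda}(t)\quad(q=t^2),\qquad m_\lambda=t^{|\lambda|}\sigma_\lambda(t^2)\quad(q=-t).\tag{2.7}$$

**Alternating weights.** A partition $\kappa$ and a charge $s$ define the Maya diagram $M=\{\kappa_i-i+s\}_{i\geq1}\subset\mathbb Z$. Its elements are called particles, and the other integers holes. Let $h_M(n)$ be the number of holes below $n$. For the $i$-th particle it equals $\kappa_i$.

Choose distinct numbers $z_n$ and two weights $w_0(n),w_1(n)$, with $w_0(n)$ invertible and the index read modulo two. Define

$$d(M)=\prod_{\substack{m\in M,\ h\notin M\\ h<m}}\frac1{z_m-z_h},\qquad B(M)=\frac{\prod_{n\in M}w_{h_M(n)}(n)}{\prod_{n<0}w_0(n)},\qquad \pi_k(M)=\sum_{n\in M}z_n^k-\sum_{n<0}z_n^k.$$

All these expressions are finite after cancellations. We take $w_0(n)$ and $w_1(n)$ proportional to $y^n$, so that the following sum is a formal series in $y$.

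**Lemma 1.** *The sums $\tau_s(T)=\sum_MB(M)\,d(M)\,e^{\sum_kT_k\pi_k(M)}$ over the diagrams of charge $s$ obey (2.5).*

The proof is given in Appendix A.1.

**Proof of Theorem 1(i).** Take $z_n=\mathfrak q^{-n}$ and $w_\epsilon(n)=y^n\mathfrak q^{-n(n+1)/2}\omega_\epsilon(n)$.

The pairs $(m,h)$ in $d(M)$ correspond to the boxes $(i,j)$ of $\kappa$. Here $m=\kappa_i-i+s$, and $m-h$ is the hook length. Since $z_m-z_h=\mathfrak q^{-m}(1-\mathfrak q^{m-h})$ and $\sum_\square\kappa_i=\sum_\square(2j-1)$, we find

$$d(M)=\sigma_\kappa(\mathfrak q)\prod_{(i,j)\in\kappa}\mathfrak q^{s+j-i}.$$

Adding the box $(i,j)$ moves a particle from $n-1$ to $n=s+j-i$. This multiplies $y^n\mathfrak q^{-n(n+1)/2}$ by $y\mathfrak q^{-(s+j-i)}$. The empty partition contributes the prefactor of (2.6), and so

$$B(M)\,d(M)=y^{s(s-1)/2}\mathfrak q^{-(s^3-s)/6}\;y^{|\kappa|}\sigma_\kappa(\mathfrak q)\;\frac{\prod_{n\in M}\omega_{h_M(n)}(n)}{\prod_{n<0}\omega_0(n)}.\tag{2.8}$$

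For $q=t^2$, choose $\omega_0=1$ and $\omega_1=0$. Only the partitions $\kappa=2\lambda$ survive, and for them $\pi_k(M)=\phi_k(\lambda,s)$.

For $q=-t$, set $\kappa=\lambda$ and choose

$$\omega_\epsilon(n)=\exp\Big((-1)^\epsilon\sum_{k\text{ odd}}t_k\,t^{-kn}\Big).$$

The particle $n=\lambda_i-i+s$ satisfies $t^{i-s}q^{-\lambda_i}=(-1)^{\lambda_i}t^{-n}$. Hence $\pi_k(M)=\phi_{2k}(\lambda,s)$, and the last factor of (2.8) equals $\exp\sum_{k\text{ odd}}t_k\phi_k(\lambda,s)$.

In both cases, (2.7) identifies the sum of Lemma 1 with (2.6). ∎

**First equations.** In terms of the Hirota derivatives $D_k$ in the times $T_k$, the identity (2.5) contains

$$\begin{aligned}(D_1^2+D_2)\,\tau_s\cdot\tau_{s+1}&=2\,\tau_{s-1}\tau_{s+2},\\ (D_1^3+3D_1D_2+2D_3)\,\tau_s\cdot\tau_{s+2}&=0,\\ (D_1^4+3D_2^2-4D_1D_3)\,\tau_s\cdot\tau_s&=24\,\tau_{s-2}\tau_{s+2}.\end{aligned}\tag{2.9}$$

The first two come from the pairs of charges $(s+2,s-1)$ and $(s+3,s-1)$ at $T=T'$. The third is the term linear in $T_3-T_3'$ for the pair $(s+1,s-1)$. Its right-hand side measures exactly the failure of the KP equation.

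The last two equations form the coupled KP system of [17]. We show in Appendix A.2 that they imply an algebraic differential equation for $\tau_0=Z_0$ alone. For $t=q$, the KP equation plays this role [3]. This proves the "if" part of the last statement of Theorem 1.

### 2.3 Absence of differential equations

We now prove Theorem 1(ii). The idea is to use the higher times to degenerate $Z$ into a sum of exponentials with free coefficients. By (2.4), we may assume that there is no resonance or that $a\geq3$.

Let $\mathcal A=\mathbb C[[Q,t_1,\dots,t_K]]$ and $\partial_0=Q\partial_Q$. Suppose that a nonzero polynomial $R$ with coefficients in $\mathcal A$ vanishes on the derivatives $\partial^\alpha Z$, where $\alpha\in\mathbb N^{K+1}$ and $|\alpha|\leq D$.

**Free box weights.** With $\beta=(\beta_0,\dots,\beta_K)$, we have

$$\partial^\alpha Z=\sum_\lambda A_\lambda\,\beta(\lambda)^\alpha\prod_{\square\in\lambda}r_{\chi_\square},\qquad r_\chi=e^{\sum_{k>K}t_k\chi^k},$$

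where each $A_\lambda\in\mathcal A$ is nonzero. For distinct values of $\chi$, the sequences $(\chi^k)_{k>K}$ are linearly independent. The $r_\chi$ are then algebraically independent over $\mathbb C[[t_1,\dots,t_K]]$. Only finitely many occur at each order in $Q$, so the relation $R=0$ holds with the $r_\chi$ treated as indeterminates.

Set $r_\chi=0$ for the values of $\chi$ at the boxes $(N+1,1)$ and $(1,N'+1)$. Two boxes share the same $\chi$ only if they differ by $\ell b$ rows and $\ell a$ columns for some $\ell\in\mathbb Z$. Hence neither value occurs inside the $N\times N'$ rectangle. The sum is now restricted to this rectangle, and $R=0$ becomes a polynomial identity.

For any nowhere vanishing function $W$, we may substitute $r_\chi=W(\chi/q)/W(\chi)$. This gives

$$\prod_{\square\in\nu}r_{\chi_\square}=\prod_{i=1}^N\frac{W(x_i(\nu))}{W(x_i(\emptyset))},\qquad x_i(\nu)=t^{i-1}q^{-\nu_i}.\tag{2.10}$$

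**A chain of partitions.** Fix a partition $\mu$ with exactly $N$ rows and $\mu_i-\mu_{i+1}\in\{0,1\}$ for $i<N$. Take $N'=\mu_1+2$, and let

$$S=\{x_j(\mu),\ q^{-2}x_j(\mu):\ 1\leq j\leq N\}.$$

These $2N$ points are distinct. Indeed, a coincidence between rows $j<j'$ would require $\mu_{j'}+2\geq\mu_j+a$.

We claim that the only partitions $\nu$ with all $x_i(\nu)\in S$ are

$$\nu^{(n)}=(\mu_1+2,\dots,\mu_n+2,\mu_{n+1},\dots,\mu_N),\qquad0\leq n\leq N.$$

Write $x_i(\nu)=q^{-2e_i}x_{j(i)}(\mu)$ with $e_i\in\{0,1\}$. This means

$$i-j(i)=\ell_ib,\qquad\nu_i=\mu_{j(i)}+2e_i+\ell_ia,$$

for some integers $\ell_i$, which vanish if there is no resonance. Suppose that $i<i'$ and $j(i)\geq j(i')$. Then $\ell_i<\ell_{i'}$, so $\nu_i-\nu_{i'}\leq2-a<0$, which is impossible. Thus $j$ is strictly increasing, $j(i)=i$, and $\nu_i=\mu_i+2e_i$. Finally, $\mu_i-\mu_{i+1}\leq1$ forces $e_i\geq e_{i+1}$. This proves the claim, and it is here that $a\geq3$ is needed.

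**Degeneration.** Set $W(x_j(\mu))=1$ and $W(q^{-2}x_j(\mu))=\omega_j$, and set $W=\varepsilon$ outside $S$. Here $\omega_j$ and $\varepsilon$ are indeterminates. The empty partition is not among the $\nu^{(n)}$, so the denominator of (2.10) contains $\varepsilon^c$ with $c\geq1$. Up to a common monomial in the $\omega_j$,

$$\partial^\alpha Z=\varepsilon^{-c}\Big(\sum_{n=0}^NA_{\nu^{(n)}}\,\omega_1\cdots\omega_n\,\beta(\nu^{(n)})^\alpha+O(\varepsilon)\Big).$$

Let $R_{\rm top}$ be the homogeneous part of $R$ of highest degree. The leading order in $\varepsilon$ shows that $R_{\rm top}$ vanishes on this sum. Since the $\omega_j$ are free and $R_{\rm top}$ is homogeneous, it vanishes on the whole linear span of the vectors $(\beta(\nu^{(n)})^\alpha)_{|\alpha|\leq D}$.

This span is the full space, unless some nonzero polynomial of degree at most $D$ vanishes at all the points $\beta(\nu^{(n)})$. These points are

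$$\beta_k(\nu^{(n)})=\beta_k(\mu)+(1+q^{-k})\,q^{-k\mu_1}\sum_{i\leq n}\zeta_i^k,\qquad\zeta_i=t^{i-1}q^{\mu_1-\mu_i},$$

and $1+q^{-k}\neq0$. Every sequence with $\zeta_1=1$ and $\zeta_{i+1}/\zeta_i\in\{t,qt\}$ comes from some $\mu$.

**Lemma 2.** *For all $K$ and $D$, there is such a sequence $\zeta_1,\dots,\zeta_N$ for which no nonzero polynomial of degree at most $D$ vanishes at all the points $Y^{(n)}=\big(\sum_{i\leq n}\zeta_i^k\big)_{0\leq k\leq K}$, $0\leq n\leq N$.*

The lemma is proved in Appendix A.3. With the corresponding $\mu$ we obtain $R_{\rm top}=0$, a contradiction. Only $m_\lambda\neq0$ was used, so (ii) is proved. ∎

Part (iii) uses another choice of $W$, given in Appendix A.4.

## 3 Casimir operators and quantum toroidal algebra

### 3.1 Horizontal representation

Let $\mathcal F=\mathbb C[p_1,p_2,\dots]$, with $J_{-k}=p_k$ and $J_k=k\,\partial/\partial p_k$ for $k>0$. Set $\gamma=(t/q)^{1/2}$. The Drinfeld currents are represented by $\eta^\pm(z)=\sum_n\eta^\pm_nz^{-n}$, where

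$$\eta^\pm(z)=\exp\Big(\pm\sum_{k>0}\frac{1-t^{-k}}{k}\gamma^{(1\mp1)k/2}z^kJ_{-k}\Big)\exp\Big(\mp\sum_{k>0}\frac{1-q^k}{k}\gamma^{(1\mp1)k/2}z^{-k}J_k\Big).$$

We use two known facts [18]. First, the zero modes are diagonal on Macdonald polynomials:

$$\eta_0^\pm P_\lambda=\big(1-(1-q^{\pm1})(1-t^{\mp1})\beta_{\mp1}(\lambda)\big)P_\lambda.\tag{3.1}$$

Second, let $t\neq q$ and $m+n\neq0$. Then $[\eta^+_m,\eta^-_n]$ is a nonzero multiple of the coefficient of $z^{-m-n}$ in

$$\exp\Big(\sum_{k>0}\frac{1-q^k}{k}(\gamma^k-\gamma^{-k})z^{-k}J_k\Big)\quad\text{or}\quad\exp\Big(-\sum_{k>0}\frac{1-t^{-k}}{k}(\gamma^k-\gamma^{-k})z^kJ_{-k}\Big),\tag{3.2}$$

according to whether $m+n$ is positive or negative.

**Intertwiner and framing operator.** Let $\mathcal F_u$ be a copy of $\mathcal F$ carrying a weight $u\in\mathbb C^\times$. On it, the framing operator acts by

$$FP_\lambda=u^{|\lambda|}q^{n(\lambda')}t^{-n(\lambda)}P_\lambda.$$

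The vacuum component $\Phi_\emptyset(v)$ of the intertwiner is a normal-ordered exponential in which every $J_{\pm k}$ has a nonzero coefficient [5, 6]. We need nothing else about it.

At $t=q$, the sector of charge $s$ has weight $u=q^s$. The classical Casimir $\Psi$ shifts the two charges. It commutes with $\Phi_\emptyset\otimes\Phi_\emptyset$, and with $F\otimes F$ up to a constant. These are the properties that a refined Casimir should have.

### 3.2 Absence of a refined Casimir

For a finite set $U$ of weights, let $\mathcal E=\bigoplus_{u\in U}\operatorname{End}\mathcal F_u$. The *closure* of a subspace of $\mathcal E$ consists of the operators that agree with one of its elements on any given finite-dimensional subspace. The closure of a Lie algebra is again a Lie algebra.

**Theorem 2.** *Let $(q,t)$ be admissible, with $t\neq q$.*

*(i) The Lie algebra $\mathfrak g$ generated by the modes $J_k$ and by $F^{\pm1}J_{-1}F^{\mp1}$ is dense in $\mathcal E$.*

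*(ii) Let $\Psi:\mathcal F_{u_1}\otimes\dots\otimes\mathcal F_{u_n}\to\mathcal F_{u_1'}\otimes\dots\otimes\mathcal F_{u_n'}$ commute with the modes of $\Phi_\emptyset(v)^{\otimes n}$, and with $F^{\otimes n}$ up to a nonzero constant. Then $\Psi$ is a linear combination of the permutations of factors that match the weights.*

Both parts use the following lemma, proved in Appendix A.5.

**Lemma 3.** *Let $V(z)$ be a normal-ordered exponential of a family of Heisenberg modes $K_{\pm k}$, all with nonzero coefficients. Fix a normal-ordered monomial $X$ in these modes and a degree $d$. For every large $n$, some linear combination of products of $n$ modes of $V$ agrees with $X$ on all vectors of degree at most $d$.*

**Proof of (i).** By the Pieri rule, $J_{-1}$ adds one box to $P_\lambda$. Together with (3.1), this gives

$$F^{\pm1}J_{-1}F^{\mp1}\propto u^{\pm1}[\eta^\pm_0,J_{-1}]\propto u^{\pm1}\eta^\pm_{-1},$$

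a relation that goes back to [19]. Commutators with $J_{\pm1}$ shift the mode index. Thus $\mathfrak g$ contains all the $u^{\pm1}\eta^\pm_n$, and then all the coefficients of (3.2).

*The first oscillator.* Since $\gamma^2\neq1$, the second coefficient of each series in (3.2) is a nonzero multiple of $J_{\pm1}^2$ plus a multiple of $J_{\pm2}$. So $\mathfrak g$ contains $J_{\pm1}^2$, and therefore $J_{-1}J_1$. The adjoint action of $J_{-1}J_1$ separates the powers of $J_{\pm1}$ in the higher coefficients, which gives $J_{\pm1}^n\in\mathfrak g$ for all $n$. We have

$$[J_1^m,J_{-1}^n]=mn\,J_{-1}^{n-1}J_1^{m-1}+\text{lower terms}.$$

By induction, $\mathfrak g$ contains every polynomial in $J_{\pm1}$. This last step is the mechanism used in [20].

*The other oscillators.* Write $\mathcal F=\mathbb C[p_1]\otimes\mathcal F'$, and let $e_{ij}$ be the matrix units of the first factor. Polynomials in $J_{\pm1}$ are dense in $\operatorname{End}\mathbb C[p_1]$, so the closure $\bar{\mathfrak g}$ contains every $e_{ij}\otimes1$. For $i\neq j$, define

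$$\mathcal B=\{Y:\ e_{ij}\otimes Y\in\bar{\mathfrak g}\}.$$

Commutators with the $e_{kl}\otimes1$ show that this closed space does not depend on $(i,j)$. It is an associative algebra, because

$$[e_{01}\otimes Y,\ e_{12}\otimes Y']=e_{02}\otimes YY'.$$

For $X\in\mathfrak g$, we have $[e_{01},[e_{01},X]]=-2e_{01}\otimes X_{10}$, so the block $X_{10}$ lies in $\mathcal B$. The block $(1,0)$ of $u\eta^+(z)$ is $(1-t^{-1})z\,u\eta'(z)$, where $\eta'$ is $\eta^+$ with the first oscillator removed. Hence $\mathcal B$ contains the modes of $u\eta'(z)$.

By Lemma 3, for any monomial $X$ on $\mathcal F'$ and every large $n$, some element of $\mathcal B$ agrees with $u^nX$ up to a given degree. Combining consecutive values of $n$ isolates each weight $u$. It follows that $\mathcal B=\bigoplus_u\operatorname{End}\mathcal F'$.

Finally, $\bar{\mathfrak g}$ contains $[e_{ij}\otimes Y,e_{ji}\otimes1]=(e_{ii}-e_{jj})\otimes Y$. Letting $j\to\infty$ gives $e_{ii}\otimes Y$. Therefore $\bar{\mathfrak g}=\mathcal E$. ∎

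**Proof of (ii).** Let $U$ contain all the weights involved, and let $\Delta(X)$ be the sum of $X$ acting on each tensor factor. Lemma 3 applied to $\Phi_\emptyset^{\otimes n}$ shows that $\Psi$ commutes with every $\Delta(J_k)$. Conjugating by $F^{\otimes n}$, it also commutes with $\Delta(F^{\pm1}J_{-1}F^{\mp1})$.

By (i), $\Psi$ commutes with $\Delta(X)$ for all $X\in\mathcal E$. It then commutes with $X^{\otimes n}$, which is a polynomial in the $\Delta(X^m)$ by Newton's identities.

Choose distinct basis vectors $f_i\in\mathcal F_{u_i}$, and let $f=f_1\otimes\dots\otimes f_n$. Taking $X$ diagonal shows that $\Psi f$ is a linear combination of permutations of $f$. Every pure tensor has the form $X^{\otimes n}f$, so the same combination gives $\Psi$ everywhere. ∎

In particular, for $t\neq q$ the classical Casimir does not commute with $F\otimes F$, whatever weights are assigned to the charged sectors.

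## 4 Discussion

The amplitude of [5] solves a hierarchy of algebraic differential equations on exactly four curves. Off these curves, the obstruction lies in the spectrum of the Hamiltonians $b_{-k}$ that generate the time evolution. No other choice of nonzero weights can remove it, so adding a Chern–Simons term or generic matter does not help.

On the three BKP curves, integrability does not come from a Casimir shared by $\Phi_\emptyset$ and $F$, since Theorem 2 excludes one. It comes from the collapse (2.7) of the Macdonald weight to a single Schur function.

Theorem 2 also shows that the Drinfeld coproduct in [7] cannot be traded for the co-commutative one. The source of the difficulty is the term $J_1^2$ in the Cartan current, whose coefficient vanishes only at $t=q$.

Our results do not exclude equations of infinite order, nor systems that couple infinitely many different amplitudes. At $t=-q$, we have not classified the equations that mix even and odd derivatives. It would be interesting to extend Theorem 1(i) to higher rank. The single Schur function at $t=-q$ also suggests looking for an orientifold interpretation of this curve.

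## A Proofs

### A.1 Proof of Lemma 1

**Residues.** Let $I$ and $J$ be diagrams of charges $s-1$ and $s'+1$. In the first integral of (2.5), the shifts of the times and the power of $z$ combine into

$$\rho(z)=\frac{\prod_{m\in I\setminus J}(z-z_m)}{\prod_{m\in J\setminus I}(z-z_m)}.$$

The integral is the sum of the residues at $z_n$ for $n\in J\setminus I$. Set $L=I\cup\{n\}$ and $L'=J\setminus\{n\}$, which have charges $s$ and $s'$. At $z=z_n$, the exponential factors become $e^{\sum_kT_k\pi_k(L)+T_k'\pi_k(L')}$.

From the definition of $d$,

$$\frac{d(I\cup\{n\})}{d(I)}=\frac{\prod_{m\in I,\,m>n}(z_m-z_n)}{\prod_{h\notin I,\,h<n}(z_n-z_h)}.$$

We divide this by the same formula for $J\setminus\{n\}$. The common particles and common holes cancel, and we obtain

$$d(I)\,d(J)\operatorname*{Res}_{z=z_n}\rho=(-1)^{\#\{m\in L\triangle L'\,:\,m>n\}}\,d(L)\,d(L').$$

The first integral thus gives a sum over $n\in L\setminus L'$. The second gives the same sum over $n\in L'\setminus L$.

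Write $L\triangle L'=\{n_1<\dots<n_p\}$, so that $p\equiv s+s'$ modulo two. Let $B_j=B(L\triangle\{n_j\})\,B(L'\triangle\{n_j\})$. It remains to prove that

$$\sum_{j=1}^p(-1)^{p-j}B_j=\frac{1-(-1)^p}{2}\,B(L)B(L').\tag{A.1}$$

**Cancellation.** We have $h_L(n)+h_{L'}(n)\equiv\#\{j:n_j<n\}$ modulo two. Passing to $B_j$ moves the particle $n_j$ to the other diagram, and flips both parities at every site above $n_j$. Let $j<p$ be odd, and compare $B_j$ with $B_{j+1}$.

- Sites below $n_j$ or above $n_{j+1}$ contribute equally to both.
- At $n_j$ the two parities agree, so the weight does not depend on which diagram holds the particle.
- A common particle $n$ between $n_j$ and $n_{j+1}$ has opposite parities in $L$ and $L'$. It contributes $w_0(n)w_1(n)$ to both terms.
- At $n_{j+1}$ the two parities differ, so flipping the parity has the same effect as changing diagram.

Hence $B_j=B_{j+1}$. If $p$ is odd, the same comparison with $n_{p+1}=+\infty$ gives $B_p=B(L)B(L')$. This proves (A.1). ∎

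### A.2 Elimination of the discrete variable

Let $f=\log\tau_0$ and $g_\pm=\tau_{\pm2}/\tau_0$. Give the weight $k$ to $\partial_k=\partial/\partial T_k$, the weight $0$ to $f$, and the weight $2$ to $g_\pm$.

The last two equations of (2.9) express $\partial_1\partial_3f$ and $\partial_3g_\pm$ as homogeneous polynomials in the $\partial_1,\partial_2$-derivatives of $f$ and $g_\pm$. We apply them repeatedly, by induction on the number of $\partial_3$. Every derivative of $f$ in $T_1,T_2,T_3$ of weight at most $w$ becomes a polynomial in the quantities

$$\partial_1^i\partial_2^jf,\qquad\partial_2^i\partial_3^jf,\qquad\partial_1^i\partial_2^jg_\pm$$

of weight at most $w$.

There are $O(w^2)$ such quantities, while the number of derivatives of $f$ grows like $w^3$. For large $w$, the latter are therefore algebraically dependent over $\mathbb Q$. Clearing denominators gives a nontrivial equation for $\tau_0$ with constant coefficients. ∎

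### A.3 Proof of Lemma 2

We first show that the endpoints $Y^{(n)}$ of all allowed sequences form a Zariski dense set in $\mathbb C^{K+1}$. Take a sequence of length $n$ whose ratio is $qt$ exactly after the indices $n_1<\dots<n_K$, with $n_K<n$. Summing geometric series gives $Y^{(n)}_0=n$ and

$$(1-t^k)\,Y^{(n)}_k=1-(q^Kt^n)^k+(1-q^{-k})\sum_{l=1}^K(q^lt^{n_l})^k,\qquad k\geq1.$$

The points $(t^{n_1},\dots,t^{n_K},t^n,n)$ are Zariski dense in $\mathbb C^{K+2}$. Indeed, $t$ is not a root of unity, so a nonzero polynomial in them is a nonzero exponential polynomial in the gaps between the indices. The first $K$ power sums of $K$ variables take arbitrary values, and the density of the endpoints follows.

Now choose a sequence $\zeta_1,\dots,\zeta_N$ that minimizes the dimension of the space of polynomials of degree at most $D$ vanishing at all its points $Y^{(n)}$. Append to it $\zeta_{N+i}=t\zeta_N\zeta_i'$, where $\zeta'$ is any allowed sequence with endpoint $Y'$. The new endpoint has coordinates $Y_k^{(N)}+(t\zeta_N)^kY_k'$, and these points are again dense.

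If the space contained a nonzero polynomial, some choice of $\zeta'$ would reduce its dimension. By minimality, the space is zero. ∎

### A.4 Odd times at $t=-q$

The reduction to (2.10) is unchanged, and now $x_i(\nu)=(-1)^{i-1}q^{-n_i}$ with $n_i=\nu_i-i+1$.

Choose integers $c_1>\dots>c_{N-1}>1$ with gaps at least two, and take $N'=c_1$. Set $W(\pm q^{-n})=\varepsilon^{-1}$ if $n$ is one of the $c_i$, and $W(\pm q^{-n})=\omega_n$ otherwise. The leading terms in $\varepsilon$ are the partitions whose positions $n_i$ consist of all the $c_i$ and one more integer. Their coefficients are free, up to a common factor.

Let $\zeta_i=(-1)^{i-1}q^{-c_i}$. When the extra position is $c_n-1$, we find for odd $k$

$$(q^{-k}-1)\,\beta_k=\text{const}+2\sum_{i\leq n}\zeta_i^k-(q\zeta_n)^k,$$

with a constant independent of $n$. After a rescaling, these points depend only on the ratios $\zeta_{i+1}/\zeta_i$. Each ratio is of the form $-q^g$ with $g\geq2$ arbitrary.

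Appending $K+1$ terms to any such sequence therefore produces a Zariski dense set of new points, again because power sums take arbitrary values. The minimality argument of A.3 and the degeneration argument of Section 2.3 then give $R_{\rm top}=0$. This proves Theorem 1(iii). ∎

### A.5 Proof of Lemma 3

We have

$$V(z_1)\cdots V(z_n)=\prod_{i<j}G(z_j/z_i)\;{:}V(z_1)\cdots V(z_n){:}$$

for a power series $G$ with $G(0)=1$. Dividing by the product of the $G$, each coefficient of the normal-ordered product becomes a sum of products of $n$ modes of $V$. On vectors of degree at most $d$ this sum is finite, because the intermediate degrees cannot be negative.

On the other hand,

$${:}V(z_1)\cdots V(z_n){:}=\sum_{\lambda,\mu}C_{\lambda\mu}\,p_\lambda(z)\,p_\mu(z^{-1})\,K_{-\lambda}K_\mu,\qquad C_{\lambda\mu}\neq0.$$

On the same vectors, only finitely many pairs $(\lambda,\mu)$ contribute in each total degree in $z$.

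For large $n$, the corresponding Laurent polynomials $p_\lambda(z)p_\mu(z^{-1})$ are linearly independent. Indeed, the power sums $p_{\pm1},\dots,p_{\pm m}$ in $2m$ variables have a nonzero Jacobian, of generalized Vandermonde type. A linear combination of coefficients therefore isolates the monomial $X=K_{-\lambda}K_\mu$. ∎

## References

[1] M. Jimbo and T. Miwa, *Solitons and infinite dimensional Lie algebras*, Publ. RIMS 19 (1983) 943.

[2] V. Kac and M. Wakimoto, *Exceptional hierarchies of soliton equations*, Proc. Sympos. Pure Math. 49 (1989) 191.

[3] T. Nakatsu and K. Takasaki, *Melting crystal, quantum torus and Toda hierarchy*, arXiv:0710.5339.

[4] A. Iqbal, C. Kozçaz and C. Vafa, *The refined topological vertex*, arXiv:hep-th/0701156.

[5] J.-E. Bourgine, *Intertwining operator and integrable hierarchies from topological strings*, JHEP 05 (2021) 216, arXiv:2101.09925.

[6] H. Awata, B. Feigin and J. Shiraishi, *Quantum algebraic approach to refined topological vertex*, arXiv:1112.6074.

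[7] J.-E. Bourgine and A. Garbali, *A $(q,t)$-deformation of the 2d Toda integrable hierarchy*, arXiv:2308.16583.

[8] J.-E. Bourgine, L. Cassia and A. Stoyan, *Generalized Macdonald functions and quantum toroidal gl(1) algebra*, arXiv:2508.19704.

[9] A. Mironov, A. Morozov and Z. Zakirova, *Comment on integrability in Dijkgraaf–Vafa beta-ensembles*, arXiv:1202.6029.

[10] C. D. Sinclair, *The Hirota identity for hyperpfaffian $\tau$-functions in charge-$L$ ensembles*, arXiv:2603.25866.

[11] E. Strahov, *Matrix kernels for measures on partitions*, arXiv:0804.2419.

[12] V. Bonzom, G. Chapuy and M. Dołęga, *$b$-monotone Hurwitz numbers: Virasoro constraints, BKP hierarchy, and $O(N)$-BGW integral*, arXiv:2109.01499.

[13] V. Kac and J. van de Leur, *The geometry of spinors and the multicomponent BKP and DKP hierarchies*, CRM Proc. Lecture Notes 14 (1998) 159.

[14] A. Yu. Orlov, T. Shiota and K. Takasaki, *Pfaffian structures and certain solutions to BKP hierarchies I. Sums over partitions*, arXiv:1201.4518.

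[15] P. Forrester and E. Rains, *Correlations for superpositions and decimations of Laguerre and Jacobi orthogonal matrix ensembles with a parameter*, Probab. Theory Relat. Fields 130 (2004) 518.

[16] I. G. Macdonald, *Symmetric functions and Hall polynomials*, 2nd ed., Oxford University Press, 1995.

[17] R. Hirota and Y. Ohta, *Hierarchies of coupled soliton equations. I*, J. Phys. Soc. Japan 60 (1991) 798.

[18] B. Feigin, K. Hashizume, A. Hoshino, J. Shiraishi and S. Yanagida, *A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials*, arXiv:0904.2291.

[19] F. Bergeron, A. Garsia, M. Haiman and G. Tesler, *Identities and positivity conjectures for some remarkable operators in the theory of symmetric functions*, Methods Appl. Anal. 6 (1999) 363.

[20] S. Lloyd and S. Braunstein, *Quantum computation over continuous variables*, Phys. Rev. Lett. 82 (1999) 1784.
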